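\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\zed}{\mathbb Z}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\girth}{\operatorname{girth}}

\title{Elementary proofs of girth bounds for random Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that a random $d$-regular
Cayley graph of $S_n$ has girth at least
$0.54\,(\log_{d-1}|S_n|)^{1/2}$ with probability tending to one.
Gamburd, Hoory, Shahshahani, Shalev and Vir\'ag stated this with the
constant $1/2-o(1)$, but Eberhard found a gap in their argument. We
also give elementary proofs of their bounds for simple groups of Lie
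type and for symmetric $p$-groups.
\end{abstract}

\maketitle

\section{Introduction}

A short cycle in a Cayley graph is a short relation among the
generators. To show that random generators give a graph of large
girth, it is therefore enough to show that each short word is very
unlikely to be a relation. This paper does so by elementary means for
three families of groups, of which the symmetric groups are our main
concern.

\subsection*{Random Cayley graphs}
Fix $k\ge2$ and put $d=2k$. The random $d$-regular Cayley graph of a
finite group $G$ is its Cayley graph with respect to
$g_1^{\pm1},\dots,g_k^{\pm1}$, where the $g_j$ are independent and
uniform in $G$. We write a.a.s.\ for ``with probability tending to
one''. Logarithms without a base are natural.

Gamburd, Hoory, Shahshahani, Shalev and Vir\'ag \cite[Theorem 3]{G}
stated that for $G=S_n$ the girth is a.a.s.\ at least
$(1/2-o(1))\sqrt{\log_{d-1}|S_n|}$. Eberhard \cite{E} showed that
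their proof is not valid, and proved the weaker bound
$\Omega(n^{1/3})$. Liebeck and Shalev \cite{LS} observed that the
original argument does work for words without inverses, and so for
directed girth. We know of no earlier complete proof for undirected
girth.

\subsection*{Fixed walks and predictions}
The argument of \cite{G} follows a point under the letters of a word,
exposing the permutations as they are needed. It charges a probability
of about $1/n$ to a step at which the point comes home. The difficulty
is that this step may use an edge exposed long before, and then it
costs nothing.

We look instead at the last step that uses a new edge. If the walk is
closed, the outcome of this step lies on a short list of
{\bf predictions} that can be made in advance. We bet on these
predictions along many walks with independent random starting points,
and apply Jensen's inequality to the winnings. The walks are allowed
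to meet themselves and each other.

\subsection*{Results in this paper}
The main theorem is proved in Section \ref{sec:sym}.

\begin{theorem}\label{t:sym}
The random $d$-regular Cayley graph of $S_n$ a.a.s.\ has girth at
least $0.54\sqrt{\log_{d-1}|S_n|}$.
\end{theorem}

The last two sections, which are independent of Section
\ref{sec:sym}, treat the other two families of \cite{G}. For a finite
simple group $G$ of Lie type, twisted or not, $\dim G$ denotes the
dimension of the ambient simple algebraic group.

\begin{theorem}[{\cite[Theorem 4]{G}}]\label{t:lie}
Let $G$ run through the finite simple groups of a fixed Lie type and
rank. The random $d$-regular Cayley graph of $G$ a.a.s.\ has girth at
least $(1/\dim G-o(1))\log_{d-1}|G|$.
\end{theorem}

The proof in \cite{G} rests on Borel's theorem on word maps and on
Hrushovski's point counts for twisted Frobenius maps. Breuillard,
Green and Tao \cite{BGT} gave an elementary proof for Suzuki groups.
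With Guralnick \cite{BGGT} they proved Schwartz--Zippel estimates for
all types by parametrizing Bruhat cells. In Section \ref{sec:lie} we
need only count roots of polynomials in one variable.

Finally, let $W_n(p)$ be the iterated wreath product of $n$ copies of
$\zed/p\zed$, where $p$ is a fixed prime.

\begin{theorem}[{\cite[Theorem 6]{G}}]\label{t:p}
There are $\alpha=\alpha(p)<1$ and $\beta=\beta(p,d)>0$ such that the
random $d$-regular Cayley graph of $G=W_n(p)$ a.a.s.\ has girth
between $\beta\log\log|G|$ and $(\log|G|)^{\alpha}$.
\end{theorem}

\section{The union bound}

Throughout, $w=s_1\cdots s_\ell$ is a nonempty reduced word in $k$
letters and their inverses, and $P_G(w)$ is the probability that
$w(g_1,\dots,g_k)=1$. There are at most $2(d-1)^L$ such words of
length at most $L$. Hence, as in \cite{G},
\begin{equation}\label{union}
\Pr[\girth\le L]\le\Pr[w=1\text{ for some }|w|\le L]
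\le 2(d-1)^L\max_{|w|\le L}P_G(w).
\end{equation}

\section{Random Cayley graphs of $S_n$}\label{sec:sym}

\begin{proposition}\label{p:sym}
If $n$ is large enough, every word $w$ of length
$\ell\le\sqrt{n\log n}$ satisfies $P_{S_n}(w)\le n^{-0.3\,n/\ell}$.
\end{proposition}

\begin{remark}
Only the constant $0.3$ can be improved. As noted in \cite{G}, the
word $a^\ell$ has probability at least $n^{-n/\ell}$ when $\ell$
divides $n$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:sym}]
Take $L=\lfloor0.54\sqrt{n\log n/\log(d-1)}\rfloor$ in \eqref{union}.
By the proposition, the right side is at most
\[
2\exp\Big(\big(0.54-\tfrac{0.3}{0.54}\big)\sqrt{n\log n\,\log(d-1)}\Big).
\]
This tends to zero because $0.54^2<0.3$. Since $n\log n\ge\log|S_n|$,
the theorem follows.
\end{proof}

We now prove the proposition. Sorting the steps of a walk by whether
they are new and whether they collide goes back to Broder and Shamir
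\cite{BS}. Detecting a repetition at a multiple of its period is a
standard device in string matching. The use of random exposure with
Jensen's inequality is modelled on the satisfiability coding lemma of
Paturi, Pudl\'ak and Zane \cite{PPZ}.

\subsection{Predicting a closed walk}
Fix $\sigma=(\sigma_1,\dots,\sigma_k)\in S_n^k$. Its Schreier graph
has vertices $1,\dots,n$ and, for each $v$ and $j$, an edge from $v$
to $v\sigma_j$ labelled by the $j$th letter. Crossed backwards, an
edge carries the inverse label. A path is determined by its label and
either one of its endpoints.

The \emph{walk} from $x_0$ is given by $x_i=x_{i-1}s_i$ for
$1\le i\le\ell$. Let $\Gamma_i$ be the subgraph formed by $x_0$ and
the first $i$ steps. Step $i$ is \emph{new} if its edge is not in
$\Gamma_{i-1}$; the first $i-1$ steps determine whether this is so. A
new step is a \emph{collision} if $x_i\in\Gamma_{i-1}$.

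Since $w$ is reduced, a new step that is not a collision can only be
followed by another new step. So the new steps split into runs of
consecutive steps, which we call \emph{ears}. An ear starts at a
vertex already reached, passes through previously unvisited vertices,
and ends with its first collision, or at time $\ell$.

Suppose that a new step $i$ is about to be taken. Call a vertex
\emph{marked} if it is an endpoint of a completed ear or the first
vertex of the ear containing step $i$. In particular, $x_0$ is marked.
A \emph{target} is a pair $(v,t)$ with $i\le t\le\ell$ such that
\begin{itemize}
\item[(a)] $v$ is marked, or
\item[(b)] $v=x_{t-\tau}$ for a positive divisor $\tau$ of $t$ with
$t-\tau<i$.
\end{itemize}
The target \emph{predicts} the vertex $y$ if $\Gamma_{i-1}$ contains a
path from $y$ to $v$ labelled $s_{i+1}\cdots s_t$, but no path to $v$
labelled $s_is_{i+1}\cdots s_t$. (For $t=i$ the first path is empty.)
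Let $B_i$ be the set of predicted vertices. It depends only on $w$ and
$x_0,\dots,x_{i-1}$.

\begin{lemma}\label{l:predict}
\emph{(i)} For every $R$, the sum of $|B_i|$ over the steps of the
first $R$ ears is at most $\ell(2R+1+\log\ell)$.

\emph{(ii)} If $x_\ell=x_0$ and $i$ is the last new step, then
$x_i\in B_i$.
\end{lemma}

\begin{proof}
(i) A pair $(v,t)$ predicts at most one vertex at a given step. If it
does so at step $i$, then for every $i'$ with $i<i'\le t$ the graph
already contains a path to $v$ labelled $s_{i'}\cdots s_t$, so the
pair never predicts again. It remains to count the pairs that are ever
targets during the first $R$ ears. There are at most $2R\ell$ of type
(a), and at most $\sum_{\tau\le\ell}\ell/\tau\le\ell(1+\log\ell)$ of
type (b).

(ii) Step $i$ is a collision, since either $i=\ell$ or step $i+1$ is
not new. No edge of $\Gamma_{i-1}$ enters $x_i$ with label $s_i$,
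because step $i$ is new. So it suffices to find $t\ge i$ such that
$(x_t,t)$ is a target at step $i$ and steps $i+1,\dots,t$ lie in
$\Gamma_{i-1}$.

If $x_i$ is marked, take $t=i$. Otherwise $x_i$ was first visited at
some time $i-\tau$ as an interior vertex of an ear. After time $i$ the
walk stays in $\Gamma_i$. There, the only ways to leave an unmarked
vertex are the two directions along its ear and, at $x_i$, the
reversal of step $i$. The walk never reverses its previous step, and
it can stop only at the marked vertex $x_0$. So from $x_i$ it runs
along the ear in one direction.

If it reaches a marked vertex without using the edge of step $i$, let
$t$ be the time at which it does so. If not, the ear is the last one
and the walk runs along it forwards. Then steps $i+1,\dots,i+\tau-1$
repeat steps $i-\tau+1,\dots,i-1$, and
\[
x_t=x_{t-\tau}\qquad(i\le t<i+\tau).
\]
One of these $\tau$ values of $t$ is divisible by $\tau$, and it gives
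a target of type~(b).
\end{proof}

\begin{remark}
Eberhard's counterexample to the argument of \cite{G} is the walk
$1,2,2,1,3,3,1$ for $w=b^{-1}aba^{-1}ba$. Its ears are $1,2,2$ and
$1,3,3$. The last new step is the fifth, and the target $(1,6)$
predicts its outcome.
\end{remark}

\subsection{Proof of Proposition \ref{p:sym}}
Put
\[
\epsilon=1/\log n,\qquad R=\lceil\log^2n\rceil,\qquad
\lambda=\sqrt n/\log^3n.
\]
Before each new step $i$ of a walk, place on each vertex $y$ the stake
\[
b_i(y)=\epsilon\,\one[y\in\Gamma_{i-1}]
+\lambda\,\one[y\in B_i\text{ and step $i$ is in one of the first $R$ ears}],
\]
and write $\|b_i\|=\sum_y b_i(y)$. By Lemma \ref{l:predict}(i), for
large $n$ every walk satisfies
\begin{equation}\label{cost}
\sum_{i\text{ new}}\|b_i\|\le
\epsilon\ell^2+\lambda\ell(2R+1+\log\ell)\le2n.
\end{equation}
On the other hand, every closed walk satisfies
\begin{equation}\label{gain}
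\prod_{i\text{ new}}\big(1+b_i(x_i)\big)\ge\lambda.
\end{equation}
If it has at most $R$ ears, this follows from Lemma
\ref{l:predict}(ii). Otherwise it has at least $R$ collisions, and
$(1+\epsilon)^R\ge e^{\epsilon R/2}\ge\sqrt n$.

Now let $\sigma$ be random. Choose $m=\lfloor0.95\,n/\ell\rfloor$
uniform starting points, independent of each other and of $\sigma$,
and run their walks one after another. Each walk computes its stakes
from its own past only. Call a step \emph{fresh} if no earlier step,
in this walk or a previous one, has used its edge. A fresh step is new
in its own walk. Let
\[
Y=\prod_{\text{fresh steps}}\big(1+b_i(x_i)\big),
\]
where the product runs over all $m$ walks. We estimate $\E Y$ in two
ways.

Given the starting points and all earlier steps, the outcome of a
fresh step with label $s_i$ is uniform among the vertices that no
exposed edge enters with that label. There are at least
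$n-m\ell\ge n/20$ of these. So the conditional mean of $1+b_i(x_i)$ is
at most $\exp(20\|b_i\|/n)$. By successive conditioning, the product
of $(1+b_i(x_i))\exp(-20\|b_i\|/n)$ over the fresh steps has mean at
most one. With \eqref{cost}, this gives
\begin{equation}\label{upper}
\E Y\le e^{40m}\le e^{40n/\ell}.
\end{equation}

Next fix $\sigma$ with $w(\sigma)=1$, so that every walk is closed. A
given edge is used at a given step by at most one of the $n$ possible
walks, so it lies on at most $\ell$ of them. Hence, given the $h$th
walk, each of its new steps is fresh with probability at least
$(1-\ell/n)^{h-1}$. By \eqref{gain} and linearity of expectation,
\[
\E[\log Y\mid\sigma]
\ge\log\lambda\sum_{h=1}^m\Big(1-\frac\ell n\Big)^{h-1}
\ge\frac n\ell\big(1-e^{-m\ell/n}\big)\log\lambda
\ge0.61\,\frac n\ell\log\lambda
\]
for large $n$, because $1-e^{-0.95}>0.61$. Jensen's inequality gives
$\E[Y\mid\sigma]\ge\lambda^{0.61n/\ell}$. Thus
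$\E Y\ge P_{S_n}(w)\,\lambda^{0.61n/\ell}$, and by \eqref{upper}
\[
P_{S_n}(w)\le\big(e^{40}\lambda^{-0.61}\big)^{n/\ell}\le n^{-0.3\,n/\ell}
\]
for large $n$. This proves Proposition \ref{p:sym}, and with it
Theorem \ref{t:sym}. \qed

\section{Random Cayley graphs of simple groups of Lie type}\label{sec:lie}

We count the solutions of $w=1$ along translates of a single
one-parameter subgroup. The next lemma shows that this is enough. Its
proof uses the familiar bound on a fixed space in terms of the number
of conjugates needed to generate the group.

\begin{lemma}\label{l:lines}
Let $H$ be a finite group generated by the conjugates of a subgroup
$X$, and let $Z\subsetneq H$. Suppose that each set $gXh$ with
$g,h\in H$ either lies in $Z$ or has at most $\delta|X|$ points in
$Z$. Then $|Z|/|H|\le\delta\log_2|H|$.
\end{lemma}

\begin{proof}
By Lagrange's theorem, some $r\le\log_2|H|$ conjugates of $X$ generate
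$H$. Let $x$ be a uniform element of a uniform conjugate of $X$, and
define $Tf(g)=\E f(gx)$ on $L^2(H)$. This operator is the average of
the projections onto the fixed spaces of the conjugates of $X$. By
Schur's lemma, it acts on an irreducible subrepresentation $V$ as the
scalar $\dim V^X/\dim V$. If $V$ is nontrivial, the fixed spaces of
our $r$ conjugates intersect trivially, so the scalar is at most
$1-1/r$.

Put $\mu=|Z|/|H|<1$, and let $f$ be the indicator of $H\setminus Z$,
which has variance $\mu(1-\mu)$. For uniform $g\in H$ we get
\[
\frac{\mu(1-\mu)}r\le\langle f,(1-T)f\rangle
=\Pr[g\notin Z,\ gx\in Z]\le(1-\mu)\delta.\qedhere
\]
\end{proof}

\subsection{Two one-parameter subgroups}
We recall what we need from the construction of $G$; see
\cite[Sections 4.4, 9.4, 13.6, 14.3]{C}. The group acts faithfully on
a Lie algebra over a finite field $K$, with a Chevalley basis whose
root vectors are denoted $e_r$. Each root element $x_r(t)$ is a matrix
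polynomial of degree at most $3$, and $x_r(t+t')=x_r(t)x_r(t')$.

Let $\rho$ be the highest root. Then $x_{\pm\rho}(t)$ has degree $2$.
Its leading coefficient $A_\pm$ sends $e_{\mp\rho}$ to $-e_{\pm\rho}$
and kills the other basis vectors. In particular, no alternating
product of $A_+$ and $A_-$ vanishes. For a subfield $F$ of $K$ and
constants $c_\pm\in K^\times$, the group $G$ contains the following
elements $u_\pm(t)$, $t\in F$.
\begin{itemize}
\item For Chevalley and Steinberg groups over $\Fq$, we have $F=\Fq$,
$|G|\asymp|F|^{\dim G}$ and $u_\pm(t)=x_{\pm\rho}(c_\pm t)$. Put
$D=2$.
\item For Suzuki and Ree groups, we have $|F|=p^{2\nu+1}$,
$|G|\asymp|F|^{(\dim G)/2}$ and
$u_\pm(t)=x_{\pm\rho'}(t)\,x_{\pm\rho}(c_\pm t^\theta)$, where
$\theta=p^{\nu+1}$ and $\rho'$ is the highest short root. The two
factors commute, and the first fixes $e_{\pm\rho}$. We may assume
$\theta>3$. Put $D=2\theta$.
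\end{itemize}
In both cases $u_\pm(t+t')=u_\pm(t)u_\pm(t')$ identically, and
$u_\pm(t)$ has degree $D$ with leading coefficient a nonzero multiple
of $A_\pm$. Also $|F|/D\asymp N$, where $N=|G|^{1/\dim G}$.

\subsection{Proof of Theorem \ref{t:lie}}
Suppose that $2kD\ell<|F|$, and let $Z\subseteq H=G^k$ be the set of
solutions of $w=1$.

We first show that $Z\ne H$ by comparing leading coefficients, as is
done for $\mathrm{SL}_2$ in \cite{G}; see also \cite{Ha,N}. Substitute
$g_j=u_+(t^j)u_-(t^j)$ in $w$, and merge adjacent factors with the
same subscript. As $w$ is reduced, the result is a nonempty
alternating product of at most $2\ell$ factors $u_\pm(f)$, where each
$f$ is $\pm t^j$ or $t^j-t^{j'}$ with $j\ne j'$. The leading
coefficients of these factors have nonzero product. So $w-1$ is a
nonzero matrix polynomial of degree at most $2kD\ell<|F|$, and it is
nonzero at some $t\in F$.

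Let $X=\{(u_+(t),\dots,u_+(t)):t\in F\}$. Its conjugates generate $H$,
since $G$ is nonabelian simple and $X$ projects nontrivially to each
factor. On a set $gXh$, the matrix $w-1$ is a polynomial in $t$ of
degree at most $D\ell$. Lemma \ref{l:lines} therefore applies with
$\delta=D\ell/|F|$, and gives
\[
P_G(w)\le\frac{kD\ell\log_2|G|}{|F|}=O\Big(\frac{\ell\log N}{N}\Big).
\]
For $L=\lfloor\log_{d-1}(N/\log^3N)\rfloor$, the right side of
\eqref{union} is $O(1/\log N)$. \qed

\begin{remark}
For Suzuki groups, \cite{BGT} reads the bound of \cite{G} as
$(1-o(1))\log_{d-1}|F|$, which is twice the bound above. Our proof
gives this too, for both Suzuki and Ree groups, with a finer root
count as in \cite[Lemma B.1]{BGT}. On $gXh$, each entry of $w-1$ has
the form $Q(t,t^\theta)$ with $\deg Q\le5\ell$. It suffices to show
that if $Q\ne0$ there are at most $p(\deg Q)^2$ roots $t\in F$, for
then we may take $\delta=25p\ell^2/|F|$ and replace $N$ by $|F|$.

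We may assume that $Q$ is irreducible over $\overline F$. Let $C$ be
its curve, let $C'$ be obtained by raising its coefficients to the
power $\theta$, and put $\phi(y,z)=(z,y^p)$. Since $t^{\theta^2}=t^p$,
each root gives a point $(t,t^\theta)$ of $C\cap\phi^{-1}(C')$.
B\'ezout's theorem for plane curves gives the claim unless $\phi$ maps
$C$ to $C'$, say with degree $\kappa$. The two coordinate functions
have the same degrees $(a,b)\ne(0,0)$ on $C$ as on $C'$. We would then
have $b=\kappa a$ and $pa=\kappa b$, so $p=\kappa^2$, which is
impossible.
\end{remark}

\section{Girth for $p$-groups}

The lower bound below is the closest-repetition argument of \cite{G},
applied directly to a walk. The upper bound is a first moment version
of the study of orbits by Ab\'ert and Vir\'ag \cite{AV}, whose result
is quoted in \cite{G}.

\begin{proof}[Proof of Theorem \ref{t:p}]
The group acts on the rooted tree whose level $j$ is $(\zed/p\zed)^j$,
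for $0\le j\le n$, by $(v,a)g=(vg,\,a+c_g(v))$. For uniform $g$ the
shifts $c_g(v)\in\zed/p\zed$ are independent and uniform. So each edge
of the Schreier graph on level $j<n$ carries its own uniform shift.
Given that graph, a cycle with distinct edges lifts to a path with
distinct endpoints on level $j+1$ with probability $1-1/p\ge1/2$.

Follow a fixed leaf under $w$, and let $N_j$ be the number of distinct
vertices in the projection of this walk to level $j$. The sequence
$N_j$ is nondecreasing, and $N_0=1$. If $N_j\le\ell$, choose two times
with the same position on level $j$, as close together as possible.
Since $w$ is reduced, the steps between them form a cycle with
distinct edges. Hence $N_{j+1}>N_j$ with conditional probability at
least $1/2$. If $w=1$ then $N_n\le\ell$, so for $\ell\le n/4$
Hoeffding's inequality gives
\[
P_G(w)\le\Pr[\mathrm{Bin}(n,1/2)<\ell]\le e^{-n/8}.
\]
Take $L=\lfloor n/(9\log(d-1))\rfloor$ in \eqref{union}. The lower
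bound follows, since $\log|G|\asymp p^n$.

For the upper bound, consider the orbits under $g_1$ of the ancestors
of a fixed leaf. From each level to the next, the orbit length is
multiplied by $p$ with probability $1-1/p$ and is otherwise unchanged,
independently of earlier levels. So the expected number of orbits of
length $p^j$ on the leaves is
\[
p^{n-j}\binom nj\Big(1-\frac1p\Big)^jp^{-(n-j)}
=\binom nj\Big(1-\frac1p\Big)^j.
\]
If $\gamma=\gamma(p)<1$ is close enough to $1$, the sum of these terms
over $j\ge\gamma n$ tends to zero. Then a.a.s.\ the order of $g_1$ is
at most $p^{\gamma n}$. It is a.a.s.\ greater than $L$ by the first
part, so the powers of $g_1$ form a cycle. Any $\alpha\in(\gamma,1)$
now gives the upper bound.
\end{proof}

\end{document}
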